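\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Iscr}{\mathcal{I}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\shift}{\mathrm{shift}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MapSp}{\mathbf{Map}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
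\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{mainremark}[maintheorem]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\title{Short proofs of the uniqueness of $\infty$-categorical enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that the derived category of a Grothendieck abelian
category has only one stable $\infty$-categorical enhancement, with no
presentability hypothesis. The proof takes the classical Gabriel--Popescu
theorem as input and checks the unit of one adjunction on generators. The same
lemma leads to Antieau's other two uniqueness theorems. The one on the
unseparated derived category is obtained for all Grothendieck categories. The
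one on $0$-complicial prestable $\infty$-categories needs a separatedness
hypothesis, which is missing from the original statement and holds in each of
its stated corollaries.

\paragraph{Mathematics Subject Classification 2020.} 18G80, 18N60, 18E10, 14F08.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives new proofs of the three main theorems of
Antieau~\cite{antieau}, using as little structure theory as we can. All three
are deduced from Lemma~\ref{lem:comparison}, whose proof takes two paragraphs.
The theory of Grothendieck prestable $\infty$-categories, derived forms of the
Gabriel--Popescu theorem, and well generated triangulated categories play no
role.

Let $\Ascr$ be a Grothendieck abelian category. We consider its derived
category $\D(\Ascr)$ and its {\em unseparated derived category}
$\check{\D}(\Ascr)=\K(\mathrm{Inj}_\Ascr)$, whose objects are complexes of
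injectives and whose morphisms are homotopy classes of chain maps. By an
{\bf enhancement} of a triangulated category $\T$ we mean a stable
$\infty$-category $\Cscr$ with an exact equivalence $h\Cscr\simeq\T$. The
enhancement is {\bf unique} if any two such $\infty$-categories are equivalent.
Every triangulated category below comes with a standard enhancement, so only
uniqueness is at issue.

\begin{maintheorem}\label{mt:unsep}
For every Grothendieck abelian category $\Ascr$, the enhancement of
$\check{\D}(\Ascr)$ is unique.
\end{maintheorem}

For locally coherent $\Ascr$ this is~\cite[Theorem~1]{antieau}, where it is
deduced from compact generation and Lurie's classification of anticomplete
$0$-complicial Grothendieck prestable $\infty$-categories. The dg version for
all $\Ascr$ is due to Canonaco--Neeman--Stellari~\cite[Theorem~A]{cns}, who use
well generation and a criterion from~\cite{cs}. We derive it from the next
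theorem by means of brutal truncations.

\begin{maintheorem}\label{mt:derived}
For every Grothendieck abelian category $\Ascr$, the enhancement of
$\D(\Ascr)$ is unique.
\end{maintheorem}

This is~\cite[Theorem~3]{antieau} in its strong
form~\cite[Theorem~A.1]{antieau}: enhancements are not assumed presentable.
The dg version was proved by Lunts--Orlov~\cite{lo} under a compact generation
hypothesis and by Canonaco--Stellari~\cite{cs} in general, and it was extended
to all abelian categories in~\cite{cns}. Antieau treats presentable
enhancements using Lurie's classification theorem~\cite[C.5.4.5]{sag}. For the
others he combines the $\infty$-categorical Gabriel--Popescu
theorem~\cite[C.2.1.6]{sag} with an argument of Lunts--Orlov.

The proof closest to ours is that of Genovese--Ramos
Gonz\'alez~\cite[Section~3.4]{grg}, in the dg setting. It is a short deduction
from their derived Gabriel--Popescu theorem. That theorem, like Lurie's, says
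that a restricted Yoneda functor $U$ is fully faithful and has a $t$-exact left
adjoint $L$. They prove it by way of derived injectives and a derived form of
Mitchell's lemma.

We use the same adjunction, and our point is that this machinery is not needed
to understand it. Although $U$ need not preserve coproducts, it does so after
one takes homotopy modules and applies the classical Gabriel--Popescu
localization. This is a statement about $\D(\Ascr)$ alone, and it amounts to
saying that homology preserves coproducts. The unit of the adjunction can
therefore be analyzed on generators, where it is a connective cover, and the
triangle identity then takes care of the counit. The whole proof of
Theorem~\ref{mt:derived} consists of Section~\ref{sec:comparison} and the first
proof in Section~\ref{sec:proofs}.

The third theorem concerns small categories. Let $\Cscr$ be a prestable
$\infty$-category with Spanier--Whitehead category $\SW(\Cscr)$; the
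terminology is recalled in Section~\ref{sec:background}. We call $\Cscr$
{\bf strongly separated} if every sequence $X_0\to X_1\to\cdots$ with
$X_n\in\Cscr[n]$ has colimit $0$ in $\SW(\Cscr)$. This is automatic when all
objects of $\Cscr$ are truncated.

\begin{maintheorem}\label{mt:small}
If a small prestable $\infty$-category $\Cscr$ is $0$-complicial and strongly
separated, then the enhancement of $h\SW(\Cscr)$ is unique.
\end{maintheorem}

In~\cite[Theorem~8]{antieau} this is stated with no separatedness hypothesis.
In that form it is false, because every stable $\infty$-category is prestable
and $0$-complicial; see Example~\ref{ex:counter}. Theorem~\ref{mt:small} is
enough for all the corollaries on small categories
in~\cite[Corollaries~2, 9, 10, 11]{antieau}, which we collect here.

\begin{maincorollary}\label{mc:small}
Each of the following triangulated categories has a unique enhancement:
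\begin{enumerate}
\item[{\rm (i)}] $\D^b(\Ascr)$, $\D^-(\Ascr)$, and $\D^+(\Ascr)$, for $\Ascr$
a small abelian category;
\item[{\rm (ii)}] $\Perf(X)$, for $X$ a quasi-compact and quasi-separated
scheme whose connective perfect complexes form a $0$-complicial prestable
$\infty$-category;
\item[{\rm (iii)}] the category $\D(\Ascr)^\omega$ of compact objects, for
$\Ascr$ Grothendieck abelian, provided that $\D(\Ascr)$ is compactly generated
and its connective compact objects form a $0$-complicial prestable
$\infty$-category.
\end{enumerate}
\end{maincorollary}

More is now known in two of these cases. Lorenzin~\cite{lorenzin} proves
uniqueness of dg enhancements for bounded derived categories of exact
categories, and Canonaco--Neeman--Stellari~\cite{cns-metrics} prove (ii)
without the $0$-compliciality hypothesis. We do not reprove those results, and
we make no claims about dg enhancements.

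\begin{mainremark}
Several ingredients are borrowed. Testing a unit on generators is the usual
argument of derived Morita theory~\cite{keller,ss}. The use of the
Gabriel--Popescu theorem to present $\D(\Ascr)$ as a localization goes back
to~\cite{ajs}, and a version for algebraic well generated categories is due to
Porta~\cite{porta}. In the proof of Theorem~\ref{mt:unsep} we recover an
enhancement from a subcategory by adjoining colimits of suitable sequences, a
method developed systematically in~\cite{cns-metrics}. For
Theorem~\ref{mt:small}, the plan of comparing two enhancements inside additive
presheaves on the heart is Antieau's, and the use of effaceable functors is
classical (see~\cite{krause}). Step~3 of that proof is the convolution argument
of~\cite{lo}; compare~\cite[Lemma~A.2]{antieau}.
\end{mainremark}

Section~\ref{sec:background} contains background and
Section~\ref{sec:comparison} the comparison lemma. In
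Section~\ref{sec:proofs} we prove Theorems~\ref{mt:derived},~\ref{mt:unsep},
and~\ref{mt:small}, in that order, followed by the corollary. The
counterexample is in Section~\ref{sec:counter}.

\paragraph{Conventions.} Complexes are indexed homologically, and
$\D^-(\Ascr)$ consists of those with $\HH_n=0$ for $n\ll0$. We write $\Hom$ for
morphisms in a homotopy category, $\Map$ for mapping spaces, and $\MapSp$ for
mapping spectra, so that $\pi_n\MapSp(X,Y)=\Hom(X[n],Y)$. Triangulated
categories are locally small. Given an enhancement $\Cscr$ of $\T$, we use its
equivalence to identify $h\Cscr$ with $\T$.

\section{Stable and prestable \texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:background}

We use three standard facts. They are all that is needed from this section for
Theorem~\ref{mt:derived}.
\begin{enumerate}
\item[(F1)] If $\Cscr$ is stable, a coproduct in $h\Cscr$ is a coproduct in
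$\Cscr$, as one sees by mapping to all shifts of an object. If all small
coproducts exist, then so do all small colimits~\cite[1.4.4.1]{ha}.
\item[(F2)] In a triangulated category with coproducts and a set of compact
generators, a strictly full triangulated subcategory which contains the
generators and is closed under coproducts is the whole
category~\cite[Lemma~2.2.1]{ss}.
\item[(F3)] For a small additive category $\Gscr$, composition with
$\Omega^\infty$ is an equivalence from finite-product-preserving presheaves of
connective spectra on $\Gscr$ to finite-product-preserving presheaves of
spaces~\cite[Section~C.1.5]{sag}.
\end{enumerate}

Since $0\to1\to2\to\cdots$ is a free category, sequences raise no coherence
problems. A sequence in $h\Cscr$ lifts to $\Cscr$, an isomorphism between two
sequences lifts to an equivalence, and maps $X_n\to X$ which are compatible in
$h\Cscr$ lift to a cocone.

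\begin{definition}
A sequence $X_0\to X_1\to\cdots$ in a triangulated category $\T$ is {\bf null}
if the endomorphism $1-\shift$ of $\prod_n\Hom(X_n,Y)$ is bijective for every
$Y\in\T$.
\end{definition}

In any enhancement, $\lim_n\MapSp(X_n,Y)$ is the fiber of $1-\shift$ acting on
$\prod_n\MapSp(X_n,Y)$. So a sequence is null exactly when its lifts to that
enhancement have colimit $0$.

\begin{lemma}\label{lem:null}
Let $\T$ be $\K(\Iscr)$ for an additive category $\Iscr$, or $\D^-(\Ascr)$ for
a small abelian category $\Ascr$. A sequence $X_0\to X_1\to\cdots$ in $\T$ is
null if each complex $X_n$ vanishes in degrees $<n$.
\end{lemma}

\begin{proof}
The termwise sum $S=\bigoplus_nX_n$ is finite in each degree. In $\K(\Iscr)$ it
is a coproduct, and $1-\shift\colon S\to S$ is invertible because the shift is
nilpotent in each degree. Now apply $\Hom(-,Y)$.

For $\D^-(\Ascr)$ it suffices to see that $S$ is still a coproduct, since
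$1-\shift$ is then invertible on each homology object for the same reason. We
recall the argument from~\cite[Section~1.2]{cns}. By truncation, maps out of
$X_n$ can be computed using only quasi-isomorphisms $s_n\colon W_n\to X_n$ with
$W_n$ vanishing in degrees $<n$. For any such family, $\bigoplus s_n$ exists
and is a quasi-isomorphism. Hence a family of fractions
$X_n\leftarrow W_n\to Y$ sums to a map $S\to Y$. For uniqueness, let
$f\colon S\to Y$ vanish on each $X_n$. After replacing $Y$ by a
quasi-isomorphic complex, we may assume that $f$ is a chain map. Each $fs_n$ is
null-homotopic for suitable $s_n$, so $f\circ\bigoplus s_n$ is null-homotopic
and $f=0$.
\end{proof}

A {\bf prestable} $\infty$-category $\Cscr$ is a full subcategory of a stable
$\infty$-category which is closed under finite colimits and
extensions~\cite[Section~C.1.2]{sag}. The union of the shifts $\Cscr[n]$ for
$n\in\mathbb{Z}$ is the stable $\infty$-category $\SW(\Cscr)$. Put
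$\T=h\SW(\Cscr)$ and $\T_{\geq n}=h\Cscr[n]$. The following notions depend only
on the pair $(\T,\T_{\geq0})$.

\begin{definition}
\begin{enumerate}
\item[(a)] The {\bf heart} $\Cscr^\heartsuit$ is the additive category of those
$G\in\T_{\geq0}$ with $\Hom(\T_{\geq1},G)=0$.
\item[(b)] A {\bf cover} of $X\in\T_{\geq0}$ is a map $G\to X$ with
$G\in\Cscr^\heartsuit$ and with cone in $\T_{\geq1}$. If every $X\in\T_{\geq0}$
has a cover, $\Cscr$ is called {\bf $0$-complicial}.
\item[(c)] If every sequence $X_0\to X_1\to\cdots$ with $X_n\in\T_{\geq n}$ is
null, $\Cscr$ is called {\bf strongly separated}.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:truncated}
Suppose that every $Y\in\T$ is truncated, meaning that
$\Hom(\T_{\geq n},Y)=0$ for $n\gg0$. Then $\Cscr$ is strongly separated, since
the shift on $\prod_n\Hom(X_n,Y)$ is nilpotent.
\end{example}

\section{A comparison lemma}\label{sec:comparison}

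Let $\Gscr$ be a small additive category. Write $\Mod_\Gscr$ for the category
of additive functors from $\Gscr^\op$ to abelian groups, and $\Mscr$ for the
stable $\infty$-category of finite-product-preserving functors from
$\Gscr^\op$ to spectra. Colimits, truncations, and the homotopy functors
$\pi_n\colon\Mscr\to\Mod_\Gscr$ are all computed pointwise.

Let $\Cscr$ be a stable $\infty$-category such that $h\Cscr$ has small
coproducts and contains $\Gscr$ as a full subcategory. Assume that
\begin{equation}\label{eq:discrete}
\Hom(G[n],G')=0\qquad\text{for all $G,G'\in\Gscr$ and $n>0$.}
\end{equation}
The full subcategory of $\Cscr$ on the objects of $\Gscr$ then has discrete
mapping spaces, so it is equivalent to the ordinary category $\Gscr$. We obtain
an exact functor
$$U\colon\Cscr\to\Mscr,\qquad UX=\MapSp(-,X)|_\Gscr.$$
For $G\in\Gscr$, set $yG=\tau_{\geq0}UG$. This is the module $\Hom_\Gscr(-,G)$
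placed in degree $0$.

\begin{lemma}\label{lem:adjoint}
The objects $yG$ are compact generators of $\Mscr$. The functor $U$ has a left
adjoint $L$, and the unit at $yG$ is the connective cover $yG\to UG$.
\end{lemma}

\begin{proof}
By (F3) and the Yoneda lemma, evaluation at $\mathrm{id}_G$ gives
$$\Map(yG,M)\simeq\Map(yG,\tau_{\geq0}M)\simeq\Omega^\infty M(G),$$
which proves the first claim. Taking $M=UX$, we see that $yG\to UG$ induces an
equivalence $\Map(G,X)\simeq\Map(yG,UX)$. The objects $M$ for which
$\Map(M,U-)$ is corepresentable thus include the $yG$. They are closed under
shifts, and under colimits since $\Cscr$ is cocomplete by (F1). By (F2) they
exhaust $\Mscr$.
\end{proof}

Now fix an exact, coproduct-preserving functor
$\ell\colon\Mod_\Gscr\to\Bscr$ to a cocomplete abelian category. For
$M\in\Mscr$ and $X\in\Cscr$, put
$$\HH^\ell_n(M)=\ell(\pi_nM),\qquad
\HH^\ell_n(X)=\HH^\ell_n(UX)=\ell\bigl(\Hom(-[n],X)|_\Gscr\bigr).$$
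In either $\infty$-category, we call an object {\bf acyclic} if all
$\HH^\ell_n$ vanish on it, and we call a map an {\bf $\ell$-equivalence} if its
cofiber is acyclic. An object $Y$ is {\bf local} if $\MapSp(Z,Y)\simeq0$ for
all acyclic $Z$. The local objects form stable subcategories $\Cscr^\loc$ and
$\Mscr^\loc$. Note that $\Mscr^\loc$ depends only on $\Gscr$ and $\ell$, and
that the hypotheses of the next lemma involve $\Cscr$ only through $h\Cscr$.

\begin{lemma}\label{lem:comparison}
Suppose that
\begin{enumerate}
\item[{\rm (a)}] $\HH^\ell_n(G)=0$ for $G\in\Gscr$ and $n<0$, and
\item[{\rm (b)}] $\HH^\ell_0\colon h\Cscr\to\Bscr$ preserves coproducts.
\end{enumerate}
Then $U$ restricts to a fully faithful functor $\Cscr^\loc\to\Mscr^\loc$. If
$\Cscr$ has no nonzero acyclic object, then $U$ is an equivalence
$\Cscr\simeq\Mscr^\loc$.
\end{lemma}

\begin{proof}
Consider the objects $M$ whose unit $\eta_M\colon M\to ULM$ is an
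$\ell$-equivalence. They are closed under shifts and cofibers. They are closed
under coproducts, because both $M\mapsto\HH^\ell_n(M)$ and
$M\mapsto\HH^\ell_n(ULM)=\HH^\ell_n(LM)$ preserve coproducts, the latter by
(b). They include the $yG$, because the cofiber $\tau_{\leq-1}UG$ of
$\eta_{yG}$ is acyclic by (a). So, by (F2), every $\eta_M$ is an
$\ell$-equivalence. In particular $L$ preserves acyclic objects, and by
adjunction $U$ preserves local objects.

The identity $U(\epsilon_X)\circ\eta_{UX}\simeq\mathrm{id}$ now shows that
every counit $\epsilon_X\colon LUX\to X$ is an $\ell$-equivalence. For local
$Y$, the map
$$\Map(X,Y)\to\Map(LUX,Y)\simeq\Map(UX,UY)$$
is therefore an equivalence, which proves the first claim. If $\Cscr$ has no
nonzero acyclic object, then $\Cscr^\loc=\Cscr$. For local $M$, the cofiber of
$\eta_M$ is then both local and acyclic, hence zero, and so $M\simeq ULM$.
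\end{proof}

\section{Proofs}\label{sec:proofs}

We need two classical results about a Grothendieck abelian category $\Ascr$.
The first is the Gabriel--Popescu theorem~\cite{gp}: for a generator $G$, the
functor $\Hom(G,-)$ from $\Ascr$ to $\mathrm{End}(G)$-modules is fully faithful
and has an exact left adjoint. The second is that every complex has a
quasi-isomorphism to a K-injective complex with injective
terms~\cite[Tag~079P]{stacks}. Here $X$ is K-injective if
$\Hom_{\K(\Ascr)}(-,X)\to\Hom_{\D(\Ascr)}(-,X)$ is bijective. It follows that
these complexes form a full triangulated subcategory of $\check{\D}(\Ascr)$
equivalent to $\D(\Ascr)$, and that termwise sums are coproducts in
$\D(\Ascr)$.

\begin{proof}[Proof of Theorem~\ref{mt:derived}]
Let $\Gscr\subseteq\Ascr$ consist of the finite sums of copies of a generator,
so that $\Mod_\Gscr$ is the category of modules over its endomorphism ring.
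Condition~\eqref{eq:discrete} holds in $\D(\Ascr)$. Let
$u\colon\Ascr\to\Mod_\Gscr$ be the Gabriel--Popescu embedding and $\ell$ its
exact left adjoint, so $\ell u\cong\mathrm{id}$. For a K-injective complex $X$
we have $\Hom_{\D(\Ascr)}(-[n],X)|_\Gscr\cong\HH_n(uX)$, and hence natural
isomorphisms
$$\HH^\ell_n(X)\cong\ell\,\HH_n(uX)\cong\HH_n(\ell uX)\cong\HH_n(X).$$
Thus $\HH^\ell_n$ is ordinary homology. Conditions (a) and (b) follow, and
there is no nonzero acyclic object. By Lemma~\ref{lem:comparison}, every
enhancement of $\D(\Ascr)$ is equivalent to $\Mscr^\loc$.
\end{proof}

Since $\HH_n(X)\cong\HH^\ell_n(UX)$, the resulting equivalence between two
enhancements preserves homology objects. We use this in the next proof.

\begin{proof}[Proof of Theorem~\ref{mt:unsep}]
For an enhancement $\Cscr$ of $\check{\D}(\Ascr)$, let
$\Cscr^+\subseteq\Cscr$ consist of the K-injective complexes with $\HH_n=0$ for
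$n\gg0$. Up to isomorphism, these are the complexes of injectives which vanish
in large degrees. Call a sequence $B_0\to B_1\to\cdots$ in $\Cscr^+$
{\bf cellular} if $\HH_i(B_0)=0$ for $i>0$ and, for each $n\geq1$, the cofiber
of $B_{n-1}\to B_n$ is isomorphic to $I_n[n]$ for an injective $I_n$. Both
conditions can be read off from homology objects.

The K-injective complexes in $\Cscr$ form an enhancement of $\D(\Ascr)$. So, if
$\Cscr'$ is a second enhancement of $\check{\D}(\Ascr)$, the previous proof
gives an equivalence $\Cscr^+\simeq\Cscr'^{+}$ under which cellular sequences
correspond. Let
$$j\colon\Cscr\to\mathcal{P}(\Cscr^+),\qquad jX=\Map(-,X)|_{\Cscr^+},$$
be the restricted Yoneda functor to presheaves of spaces (in a larger
universe). It suffices to show that $j$ is fully faithful and that its
essential image consists of the objects $\colim_njB_n$ with $B_\bullet$
cellular.

For a complex of injectives $X$, the subcomplexes $\sigma_{\leq n}X$ of terms
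in degrees $\leq n$ form a cellular sequence. Conversely, every cellular
sequence is isomorphic to one of this form. Indeed, $B_0$ is isomorphic to a
complex in degrees $\leq0$, and $B_n$ is the mapping cone of a chain map
$I_n[n-1]\to B_{n-1}$, which adds the single term $I_n$ in degree $n$.

So let $B_n=\sigma_{\leq n}X$, and lift the inclusions $B_n\to X$ to a cocone
in $\Cscr$. The cofibers $Q_n\cong X/\sigma_{\leq n}X$ form a null sequence by
Lemma~\ref{lem:null}, so $X\simeq\colim_nB_n$. For each $B\in\Cscr^+$ we have
$\Hom(B,Q_n)=0$ for $n\gg0$, for degree reasons. Applying this to all shifts of
$B$ gives $jX\simeq\colim_njB_n$, which identifies the essential image.
Finally, for any $Y\in\Cscr$ the Yoneda lemma gives
\[
\Map(X,Y)\simeq\lim_n\Map(B_n,Y)\simeq\lim_n\Map(jB_n,jY)\simeq\Map(jX,jY).
\qedhere
\]
\end{proof}

For small categories, we apply the comparison lemma to the ind-completion.

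\begin{proof}[Proof of Theorem~\ref{mt:small}]
Let $\T=h\SW(\Cscr)$ and $\Gscr=\Cscr^\heartsuit$, so that~\eqref{eq:discrete}
holds. Let $\Escr$ be any enhancement of $\T$. We will embed $\Escr$ in
$\Mscr^\loc$, with image independent of $\Escr$.

\medskip\noindent{\em Step 1: the functor $\ell$.}
By the octahedral axiom, maps with cone in $\T_{\geq1}$ are closed under
composition; in particular, so are covers. Call $F\in\Mod_\Gscr$
{\bf effaceable} if each element of each $F(G)$ is killed by restriction along
some cover $G'\to G$. Effaceable modules are closed under subobjects and
quotients, under extensions because covers compose, and hence under arbitrary
sums. Let $\ell$ be the functor to the Serre quotient by these modules. It is
exact, preserves coproducts, and kills exactly the effaceable
modules~\cite[Chapter~III]{gabriel}.

Given a map $G\to Y$ with $G\in\Gscr$ and $Y\in\T_{\geq1}$, its fiber $W$ lies
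in $\T_{\geq0}$ and so has a cover $G'\to W$. The composite $G'\to G$ is a
cover which kills the given map. After shifting, this says that
\begin{equation}\label{eq:vanish}
\HH^\ell_i(Y)=0\qquad\text{for $Y\in\T_{\geq n}$ and $i<n$.}
\end{equation}
Thus the stable $\infty$-category $\Ind(\Escr)$ satisfies condition (a) of
Lemma~\ref{lem:comparison}. The objects of $\Gscr$ are compact in
$\Ind(\Escr)$, so each $\HH^\ell_i$ preserves coproducts and sequential
colimits. In particular, (b) holds too.

\medskip\noindent{\em Step 2: every $Y\in\Escr$ is local in $\Ind(\Escr)$.}
By a {\bf telescope} we mean the colimit in $\Ind(\Escr)$ of a sequence
$X_m\to X_{m+1}\to\cdots$ with $X_n\in\T_{\geq n}$. A telescope $V$ is acyclic
by~\eqref{eq:vanish}, and $\MapSp(V,Y)\simeq0$ by strong separatedness.

Let $Z$ be acyclic. We claim that any map $f\colon X\to Z$ with $X\in\Escr$
factors through a telescope. Say $X\in\T_{\geq n}$, and choose a cover
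$G\to X[-n]$. Since $\Hom(-[n],Z)|_\Gscr$ is effaceable, we can refine the
cover so that $G[n]\to X\to Z$ is zero. Then $f$ factors through the cone of
$G[n]\to X$, which lies in $\T_{\geq n+1}$. Iterating proves the claim.

Put $Z_0=Z$. Given an acyclic $Z_k$, factor each homotopy class of maps from an
object of $\Escr$ to $Z_k$ through a telescope $V_\alpha$, and let $Z_{k+1}$ be
the cofiber of $\bigoplus_\alpha V_\alpha\to Z_k$. It is again acyclic. Every
map from an object of $\Escr$ to $Z_k$ becomes zero in $Z_{k+1}$, so
$\colim_kZ_k\simeq0$. Each map $\MapSp(Z_{k+1},Y)\to\MapSp(Z_k,Y)$ is an
equivalence, so
$$\MapSp(Z,Y)\simeq\lim_k\MapSp(Z_k,Y)\simeq0.$$
By Lemma~\ref{lem:comparison}, $U$ restricts to a fully faithful functor
$\Escr\to\Mscr^\loc$.

\medskip\noindent{\em Step 3: the essential image.}
Two enhancements give two fully faithful exact functors
$U,U'\colon\T\to h\Mscr^\loc$. It remains to show that $UX\cong U'X$ for all
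$X$, and we may assume that $X\in\T_{\geq0}$. If $M\to N$ and $M\to N'$ are
$\ell$-equivalences to local objects, there is a unique isomorphism $N\cong N'$
under $M$ in $h\Mscr$. Applied to $yG\to UG$ and $yG\to U'G$, this gives
isomorphisms $\theta\colon UG\cong U'G$, natural in $G\in\Gscr$.

Starting from $P_{-1}=0$, we construct exact triangles
$$G_n[n-1]\xrightarrow{a_n}P_{n-1}\to P_n\xrightarrow{q_n}G_n[n]
\qquad(n\geq0,\ G_n\in\Gscr)$$
in $\T$, together with compatible maps $P_n\to X$ whose fibers $W_n$ lie in
$\T_{\geq n}$. To do so, choose a cover $G_n\to W_{n-1}[1-n]$, let $a_n$ be the
composite $G_n[n-1]\to W_{n-1}\to P_{n-1}$, and apply the octahedral axiom.

Next we find isomorphisms $\phi_n\colon UP_n\to U'P_n$ such that
$(\theta[n-1],\phi_{n-1},\phi_n)$ is a map between the two images of the $n$th
triangle. By axiom TR3, the inductive step only requires
$$\phi_{n-1}\circ U(a_n)=U'(a_n)\circ\theta[n-1].$$
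This is trivial for $n=0$. For $n\geq1$, the two sides agree after composition
with $U'(q_{n-1})$, by the inductive hypothesis and the naturality of $\theta$
with respect to $(q_{n-1}a_n)[1-n]\colon G_n\to G_{n-1}$. Their difference
therefore comes from
$$\Hom(UG_n[n-1],U'P_{n-2})\cong\Hom_\T(G_n[n-1],P_{n-2}),$$
where we have used $\theta$ and the full faithfulness of $U'$. This group
vanishes by~\eqref{eq:discrete}, since $P_{n-2}$ is an iterated extension of
the $G_i[i]$ with $i\leq n-2$.

It follows that $\colim_nUP_n\simeq\colim_nU'P_n$ in $\Mscr$.
By~\eqref{eq:vanish}, the map $\HH^\ell_i(P_n)\to\HH^\ell_i(X)$ is an
isomorphism for $n>i$. So this common colimit maps by $\ell$-equivalences to
the local objects $UX$ and $U'X$, which are therefore isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mc:small}]
The case of $\D^+(\Ascr)=\D^-(\Ascr^\op)^\op$ follows from that of $\D^-$. In
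the other cases we apply Theorem~\ref{mt:small} to the connective objects of
the standard enhancement.

(i) Up to isomorphism, a connective object is a complex $X$ in degrees $\geq0$,
and the inclusion $X_0\to X$ of its lowest term is a cover. Strong
separatedness holds by Example~\ref{ex:truncated} for $\D^b(\Ascr)$ and by
Lemma~\ref{lem:null} for $\D^-(\Ascr)$.

(ii) A perfect complex on a quasi-compact scheme has bounded homology. So it is
a shift of a connective one, and Example~\ref{ex:truncated} applies.

(iii) As in (ii), it is enough to see that a compact object $X$ has bounded
homology. Choose embeddings $\HH_n(X)\to I_n$ into injectives. They are induced
by a chain map from $X$ to the complex $\bigoplus_nI_n[n]$ with zero
differential. In $\D(\Ascr)$ this map factors through a finite subsum, so
almost all $\HH_n(X)$ vanish.
\end{proof}

\section{A counterexample and a question}\label{sec:counter}

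We end by showing that Theorem~\ref{mt:small} needs some separatedness
hypothesis.

\begin{example}\label{ex:counter}
Let $\Cscr$ be a small stable $\infty$-category. It is prestable, with
$\Cscr[1]=\Cscr=\SW(\Cscr)$ and $\Cscr^\heartsuit=0$. Each map $0\to X$ is a
cover, so $\Cscr$ is $0$-complicial. Read literally,
\cite[Theorem~8]{antieau} would thus say that the enhancement of $h\Cscr$ is
always unique. But for a prime $p>3$, the stable $\infty$-categories of
finitely generated modules modulo projectives over $\mathbb{Z}/p^2$ and over
$\mathbb{F}_p[t]/(t^2)$ are inequivalent, while their homotopy categories are
equivalent as triangulated categories~\cite{schlichting,ds}. Both are
idempotent complete, so adding that assumption does not help.

The proof in~\cite{antieau} presents $\Ind(\Cscr)$ as a localization of the
$\infty$-category of finite-product-preserving presheaves on
$\Cscr^\heartsuit$. This is the step that fails here, since the latter
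$\infty$-category is zero.
\end{example}

Applying the definition to constant sequences shows that a strongly separated
$\Cscr$ satisfies $\bigcap_n\Cscr[n]=0$. We do not know whether this weaker
condition is enough.

\begin{question}
Let $\Cscr$ be a small $0$-complicial prestable $\infty$-category with
$\bigcap_n\Cscr[n]=0$. Is the enhancement of $h\SW(\Cscr)$ unique?
\end{question}

\small
\begin{thebibliography}{99}

\bibitem{ajs} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and M.~J.~Souto
Salorio, {\em Localization in categories of complexes and unbounded
resolutions}, Canad. J. Math. {\bf 52} (2000), 225--247.

\bibitem{antieau} B.~Antieau, {\em On the uniqueness of $\infty$-categorical
enhancements of triangulated categories}, arXiv:1812.01526.

\bibitem{cns} A.~Canonaco, A.~Neeman, and P.~Stellari, {\em Uniqueness of
enhancements for derived and geometric categories}, Forum Math. Sigma {\bf 10}
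(2022), e92.

\bibitem{cns-metrics} A.~Canonaco, A.~Neeman, and P.~Stellari, {\em Metrics on
triangulated categories and their enhancements}, arXiv:2607.12865.

\bibitem{cs} A.~Canonaco and P.~Stellari, {\em Uniqueness of dg enhancements
for the derived category of a Grothendieck category}, J. Eur. Math. Soc.
{\bf 20} (2018), 2607--2641.

\bibitem{ds} D.~Dugger and B.~Shipley, {\em A curious example of
triangulated-equivalent model categories which are not Quillen equivalent},
Algebr. Geom. Topol. {\bf 9} (2009), 135--166.

\bibitem{gabriel} P.~Gabriel, {\em Des cat\'egories ab\'eliennes}, Bull. Soc.
Math. France {\bf 90} (1962), 323--448.

\bibitem{grg} F.~Genovese and J.~Ramos Gonz\'alez, {\em A derived
Gabriel--Popescu theorem for t-structures via derived injectives},
arXiv:2105.02561.

\bibitem{keller} B.~Keller, {\em Deriving DG categories}, Ann. Sci. \'Ecole
Norm. Sup. (4) {\bf 27} (1994), 63--102.

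\bibitem{krause} H.~Krause, {\em Deriving Auslander's formula}, Doc. Math.
{\bf 20} (2015), 669--688.

\bibitem{lorenzin} A.~Lorenzin, {\em Formality and strongly unique
enhancements}, arXiv:2204.09527.

\bibitem{lo} V.~A.~Lunts and D.~O.~Orlov, {\em Uniqueness of enhancement for
triangulated categories}, J. Amer. Math. Soc. {\bf 23} (2010), 853--908.

\bibitem{ha} J.~Lurie, {\em Higher algebra}, version of September 2017.

\bibitem{sag} J.~Lurie, {\em Spectral algebraic geometry}, version of February
2018.

\bibitem{gp} N.~Popesco and P.~Gabriel, {\em Caract\'erisation des
cat\'egories ab\'eliennes avec g\'en\'erateurs et limites inductives exactes},
C. R. Acad. Sci. Paris {\bf 258} (1964), 4188--4190.

\bibitem{porta} M.~Porta, {\em The Popescu--Gabriel theorem for triangulated
categories}, Adv. Math. {\bf 225} (2010), 1669--1715.

\bibitem{schlichting} M.~Schlichting, {\em A note on $K$-theory and
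triangulated categories}, Invent. Math. {\bf 150} (2002), 111--116.

\bibitem{ss} S.~Schwede and B.~Shipley, {\em Stable model categories are
categories of modules}, Topology {\bf 42} (2003), 103--153.

\bibitem{stacks} The Stacks Project Authors, {\em The Stacks project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
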